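# UPPER DEVIATIONS AT ALL SCALES FOR INTERSECTIONS OF THE RANGES OF RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Let $J_n$ count the sites visited by each of $p$ independent centered, square integrable random walks in $\mathbb Z^d$ up to time $n$. For $d=2$, $p\ge2$ and for $d=3$, $p=2$, we find the asymptotic level that $J_n$ exceeds with probability $e^{-b_n}$, for every sequence $1\ll b_n\ll n$. We also prove a large deviation principle at speed $n$. In the plane the tail becomes stretched exponential beyond an explicit threshold, and we determine its speed up to logarithmic factors.

## 1. Introduction.

Fix $d\ge2$ and $p\ge2$. Let $S_1,\dots,S_p$ be independent copies of a random walk $S$ in $\mathbb Z^d$ with $S(0)=0$. We assume only that the step has mean zero and a finite covariance matrix $\Gamma$, and that its support generates the group $\mathbb Z^d$. With $S(\Delta)=\{S(k);k\in\Delta\}$, put

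$$J_n=\#\{S_1[0,n]\cap\cdots\cap S_p[0,n]\},\qquad H(t)=\sum_{0\le k<t}\mathbb P\{S(k)=0\}.$$

Let $\gamma$ be the probability that $S$ never returns to $0$. If $d\ge3$, then $H(t)\to1/\gamma$. If $d=2$, then $\gamma=0$ and, for fixed $L>1$ [Le Gall and Rosen (1991), Section 2],

$$H(t)\sim\frac{\log t}{2\pi\sqrt{\det\Gamma}},\qquad H(Lt)-H(t)\to\frac{\log L}{2\pi\sqrt{\det\Gamma}}.\tag{1.1}$$

For symmetric walks, Chen (2005) obtained the moderate deviations of $J_n$ at speeds $b_n=o((\log n)^{2/3})$ when $d=2$, and $b_n=o(n^{2/9})$ when $d=3$, $p=2$. He conjectured that the right conditions are $o(\log n)$ and $o(n^{1/3})$. To our knowledge these are reached, for symmetric walks, in Chapter 7 of Chen (2010), and we claim no novelty for that case.

At the critical speeds $\log n$ and $n^{1-2/d}$, van den Berg, Bolthausen and den Hollander (2004) found the rate function for two Wiener sausages. Their method was carried over to two simple random walks in $d\ge3$ by Phetpradap (2011), and to two planar walks by Vogel (2020). It uses transition estimates on a torus for which a second moment is not enough [see Liu and Vogel (2021)]. Asselah and Schapira (2023) treat the infinite time horizon in $d\ge5$.

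The critical rate function becomes infinite at a finite threshold, so these results do not give the decay of the tail beyond it. Deviations beyond the corresponding threshold for a single range were studied by Hamana and Kesten (2001), Bass, Chen and Rosen (2009) and Popov and Vogel (2026). Our aim is to describe the upper tail of $J_n$ on both sides of the threshold.

Write

$$F(u)=(1-e^{-u})^p,\qquad \mu_p=\max_{u>0}\frac{F(u)}u,\qquad \mathcal E(g)=\frac12\int_{\mathbb R^d}\langle\nabla g,\Gamma\nabla g\rangle\,dx,$$

so that $\mu_2\approx0.407$, and define

$$M(\beta)=\sup\Big\{\int F(g^2)\,dx;\ g\in W^{1,2}(\mathbb R^d),\ \|g\|_2\le1,\ p\,\mathcal E(g)\le\beta\Big\}.$$

For $p=2$ this is the variational problem of van den Berg, Bolthausen and den Hollander (2004), with the objective and the constraint interchanged. By Lemma 1 below, $M$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,\mu_p)$. Set

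$$x(n,b)=\frac n{H(n/b)}\,M\Big(\frac b{n^{1-2/d}H(n/b)^{2/d}}\Big).$$

THEOREM 1. *Let $b_n\to\infty$ and $b_n=o(n)$. If $p(d-2)\ge d$, suppose also that $\liminf b_n/n^{1-2/d}>0$. Then for each $\varepsilon>0$ and all large $n$,*

$$\mathbb P\{J_n\ge(1+\varepsilon)x(n,b_n)\}\le e^{-b_n}\le\mathbb P\{J_n\ge(1-\varepsilon)x(n,b_n)\}.\tag{1.2}$$

Let $\nu=d(p-1)/(2p)$. The condition $p(d-2)<d$ means $\nu<1$. In that case let $\kappa(d,p)$ be the best constant in the Gagliardo–Nirenberg inequality $\|f\|_{2p}\le\kappa\|\nabla f\|_2^\nu\|f\|_2^{1-\nu}$, and put

$$C_*=\det(\Gamma)^{-(p-1)/2}(2/p)^{p\nu}\kappa(d,p)^{2p}.$$

Applying Theorem 1 to constant multiples of the speed and using Lemma 1, we get the following.

COROLLARY 1. *Let $s_n=n^{1-2/d}H(n)^{2/d}$.*

(i) *If $p(d-2)<d$, $b_n\to\infty$ and $b_n=o(s_n)$, then*

$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\Big\{J_n\ge\lambda C_*\frac{n^{p(1-\nu)}b_n^{p\nu}}{H(n)^p}\Big\}=-\lambda^{1/(p\nu)}\qquad(\lambda>0).$$

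(ii) *For all $d\ge2$ and $p\ge2$,*

$$\lim_{n\to\infty}\frac1{s_n}\log\mathbb P\Big\{J_n\ge\lambda\frac n{H(n)}\Big\}=-M^{-1}(\lambda)\qquad(0<\lambda<\mu_p).$$

Part (i) is Theorems 1 and 2 of Chen (2005) in the conjectured range, without symmetry. Part (ii) gives the critical regime under a second moment. When $b_n\gg s_n$, Theorem 1 says that the level is $\mu_pn/H(n/b_n)$. In the plane this can be sharpened.

THEOREM 2. *Let $d=2$. There is a constant $C$ such that for all integers $t\ge C$ and $n\ge Ct(\log t)^6$,*

$$\frac n{Ct(\log t)^2}\le-\log\mathbb P\Big\{J_n\ge\frac{\mu_pn}{H(t)}\Big\}\le\frac{Cn(\log t)^6}t.\tag{1.3}$$

In particular, with $\lambda_c=2\pi\sqrt{\det\Gamma}\,\mu_p$,

$$\mathbb P\Big\{J_n\ge\lambda\frac n{\log n}\Big\}=\exp\{-n^{1-\lambda_c/\lambda+o(1)}\}\qquad(\lambda>\lambda_c).$$

For $\lambda<\lambda_c$ the same probability decays polynomially, by Corollary 1(ii). The remaining speed is $n$.

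THEOREM 3. *For all $d\ge2$ and $p\ge2$, the limit*

$$\psi(\lambda)=-\lim_{n\to\infty}\frac1n\log\mathbb P\{J_n\ge\lambda n\}\qquad(0<\lambda<1)$$

*exists and is finite and convex. It is positive if and only if $\lambda>\mu_p\gamma$. If $d=2$, then $\log\psi(\lambda)\sim-\lambda_c/\lambda$ as $\lambda\to0^+$.*

REMARK. The logarithms in (1.3) do not match, and we have not determined the correct power. For one range, Popov and Vogel (2026) obtain matching orders. We also leave open the order of $\log\mathbb P\{J_n\ge\mu_pn/H(n)\}$, at the threshold itself.

In Section 2 we show that the range may be replaced by a function of the smoothed occupation density, at every speed $1\ll b_n\ll n$. Section 3 proves the upper bound of Theorem 1. Its main tool is an exponential moment bound for the energy of that density, which takes the place of compactification. The lower bound is in Section 4. Sections 5 and 6 prove Theorems 2 and 3.

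## 2. A covering theorem.

In Sections 2–4, $b=b_n$ is as in Theorem 1 and

$$\sigma=\sqrt{n/b},\qquad H=H(\sigma^2),\qquad a=\frac n{H\sigma^d}.$$

The substitution $g\mapsto\sqrt a\,g(a^{1/d}\,\cdot)$ shows that $x(n,b)=\sigma^d\Lambda(a)$, where

$$\Lambda(a)=aM(a^{2/d})=\sup\Big\{\int F(ag^2);\ \|g\|_2\le1,\ p\,\mathcal E(g)\le1\Big\}.$$

LEMMA 1. *$M$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,\mu_p)$. If $\nu<1$, then $\Lambda(a)\sim C_*a^p$ as $a\to0$.*

PROOF. For $c\ge1$ we have $F(u)\le F(cu)\le c^pF(u)$, so $\Lambda$ and $M$ are continuous. Clearly $0<M\le\mu_p$. Let $u_*$ maximize $F(u)/u$. Taking $g^2$ close in $L^1$ to $u_*$ times the indicator of a ball of volume $1/u_*$ gives $M(\infty)=\mu_p$. The inequalities $F(u)\le u^{1+2/d}$ and $\int|g|^{2+4/d}\le C\|\nabla g\|_2^2\|g\|_2^{4/d}$ give $M(0^+)=0$.

The supremum $M(\beta)$ is attained. Indeed, after a linear change of variables and Schwarz symmetrization, a maximizing sequence is radially nonincreasing. A subsequence converges weakly in $W^{1,2}$ and almost everywhere, and $F(g^2)\le\min(1,C|x|^{-2d})$ along it.

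Suppose that $M(\beta)=M(\beta')$ with $\beta<\beta'$, and let $g\ge0$ be a maximizer for $\beta$. Small perturbations of $g$ with the same $L^2$ norm are admissible for $\beta'$. Hence $F'(g^2)g=\theta g$ almost everywhere for some constant $\theta$. Since $F'(u)$ is a nonconstant polynomial in $e^{-u}$, $g$ takes finitely many values. Then $\nabla g=0$ and $g=0$, a contradiction.

Finally, by monotone convergence, $\Lambda(a)/a^p$ increases as $a\downarrow0$ to the supremum of $\int g^{2p}$ over the admissible $g$. By scaling this supremum is $C_*$. □

It follows that $x(n,b)\to\infty$. We may therefore work with $R=S[0,n)$, $R_j=S_j[0,n)$ and $J=\#\bigcap_jR_j$, since $0\le J_n-J\le p$.

The next facts are classical.

LEMMA 2. *Let $h_t(x)=\mathbb P\{x\in S[0,t)\}$, $G_t(x)=\sum_{k<t}\mathbb P\{S(k)=x\}$ and $Z=H(t)\#S[0,t)/t$. Then*

$$h_t\ge G_t/H(t),\qquad 1\le\mathbb EZ\le1+o(1),\qquad \mathbb EZ^k\le k!(\mathbb EZ)^k.$$

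*For $d=2$ the term $o(1)$ is $O(1/\log t)$. In particular, $\|h_t-G_t/H(t)\|_1=o(t/H(t))$, and $\mathbb Ee^{Z/4}\le2$ for large $t$.*

PROOF. The first inequality follows by decomposing at the first visit to $x$, and it implies $\mathbb EZ\ge1$. Decomposing at the last visit to $0$ shows that the probability of no return in $k-1$ steps is at most $1/H(k)$. Thus $\mathbb E\#S[0,t)\le\sum_{k=1}^t1/H(k)\sim t/H(t)$. For $d=2$, the stated error follows from $H(t)-H(k)\le C\log(et/k)$. For the moments, order the visits to $k$ given sites and use the strong Markov property. □

Let $P'_k$ be the law at time $k$ of the lazy walk, which makes each step of $S$ with probability $1/2$ and otherwise stays put. It is a mixture of the laws of $S(0),\dots,S(k)$. The lazy walk is strongly aperiodic, so the local limit theorem holds [Spitzer (1976), P7.9]: $k^{d/2}P'_k([\sqrt k\,x])$ converges uniformly, hence also in $L^1$, to the centered Gaussian density with covariance $\Gamma/2$.

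We regard functions on $\mathbb Z^d$ as functions on $\mathbb R^d$ that are constant on the cubes $x+[0,1)^d$. Fix a smooth, even probability density $\phi$ supported in the unit ball, and let $\phi_r=r^{-d}\phi(\cdot/r)$. For $r>0$ put

$$\rho_k=\frac1n\sum_{i<k}\phi_r(\cdot-S(i)/\sigma),\qquad\rho=\rho_n,\qquad u=a\rho(\cdot/\sigma)=\frac1H\sum_{i<n}\phi_{r\sigma}(\cdot-S(i)).$$

THEOREM 4. *Given $\varepsilon>0$, for every sufficiently small fixed $r>0$ and all large $n$,*

$$\sup_f\mathbb P\Big\{\Big|\int f\,\big(1_R-(1-e^{-u})\big)\Big|>\varepsilon\frac nH\Big\}\le e^{-2b},$$

*where the supremum is over measurable $f:\mathbb R^d\to[0,1]$.*

PROOF. We choose small parameters $\eta$, $\tau$, $r$, in this order, and then let $n\to\infty$. Constants $C$ do not depend on them. Put

$$t=[\tau\sigma^2],\qquad w=t/H,\qquad K=[n/t]\sim b/\tau,\qquad \mathcal F_i=\sigma\{S(k);k\le it\}.$$

Note that $H\sim H(t)$. Partition $\mathbb R^d$ into cubes of side $\eta r\sigma$, and let a bar denote averaging over these cubes. The Poincaré inequality gives

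$$\big\|\overline{\phi_{r\sigma}(\cdot-y)}-\phi_{r\sigma}(\cdot-y)\big\|_1\le C\eta\qquad(y\in\mathbb R^d).\tag{2.1}$$

Let $\xi_i$ be the indicator of $S[it,(i+1)t)$, and let

$$Z_i=\|\xi_i\|_1/w,\qquad\chi_i=\frac1H\sum_{it\le k<(i+1)t}\overline{\phi_{r\sigma}(\cdot-S(k))}.$$

Then $Z_i$ is independent of $\mathcal F_i$, and $\mathbb Ee^{Z_i/4}\le2$ by the moment bound in Lemma 2. Also $\|\chi_i\|_1=w$. Since $w/\sigma^d\to0$, we have $\|\chi_i\|_\infty\to0$ uniformly.

We first show that

$$\|\mathbb E[\xi_i-\chi_i\mid\mathcal F_i]\|_1\le C\eta w.\tag{2.2}$$

Convolution with the law of $S(k)$ changes $G_t$ by at most $2k$ in $L^1$. So, with $k=[\eta t]$ and lattice points $|y|\le2r\sigma$, the local limit theorem gives

$$\|G_t(\cdot+y)-G_t\|_1\le4\eta t+t\|P'_k(\cdot+y)-P'_k\|_1\le t\big(4\eta+Cr/\sqrt{\eta\tau}+o(1)\big).$$

If $r\le\eta\sqrt{\eta\tau}$, it follows that $\sum_yG_t(y)\phi_{r\sigma}(\cdot-y)$ is within $C\eta t$ of $G_t$ in $L^1$. Together with (2.1) and Lemma 2, this proves (2.2).

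Now let

$$V_i=\prod_{k<i}(1-\xi_k),\qquad \widetilde V_i=\prod_{k<i}(1-\chi_k),\qquad D_i=\overline{f(V_i-\widetilde V_i)}.$$

Because $\chi_i$ is constant on cubes,

$$D_{i+1}-D_i=-\chi_iD_i-\overline{fV_i(\xi_i-\chi_i)}.\tag{2.3}$$

Moreover $\|D_{i+1}-D_i\|_1\le w(1+Z_i)$. This increment is constant on cubes, so

$$\|D_{i+1}-D_i\|_2^2\le\frac{w^2(1+Z_i)^2}{(\eta r\sigma)^d}=o(w)(1+Z_i)^2.$$

Consider $\Psi(z)=\eta\log\frac12(1+e^{2z/\eta})$. It satisfies

$$\Psi(0)=0,\quad\Psi(z)\ge z,\quad0\le\Psi'\le2,\quad0\le\Psi''\le1/\eta,\quad-z\Psi'(z)\le\eta.$$

Put $Y_i=w^{-1}\int(\Psi(D_{i+1})-\Psi(D_i))$. Then $|Y_i|\le2(1+Z_i)$. By Taylor's formula and (2.3),

$$Y_i\le\eta-\frac1w\int\Psi'(D_i)fV_i(\xi_i-\chi_i)+o(1)(1+Z_i)^2.$$

The function $\Psi'(D_i)fV_i$ is $\mathcal F_i$-measurable and bounded by $2$. Hence (2.2) gives $\mathbb E[Y_i\mid\mathcal F_i]\le C\eta$. For $\eta\le1/16$ we conclude that $\mathbb E[e^{\eta Y_i}\mid\mathcal F_i]\le e^{C\eta^2}$. Since $\int D_K\le w\sum_{i<K}Y_i$, the Chebyshev inequality yields

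$$\mathbb P\Big\{\int f(V_K-\widetilde V_K)>C\eta Kw\Big\}\le e^{-\eta^2K}.$$

The same argument applies to $-D_i$.

Finally, (2.1) gives

$$\|\widetilde V_K-e^{-u}\|_1\le\sum_{i<K}\|\chi_i\|_2^2+\Big\|\sum_{i<K}\chi_i-u\Big\|_1\le C\eta n/H.$$

Also $\|V_K-(1-1_R)\|_1\le wZ_K$, and $\mathbb P\{Z_K>\eta K\}\le2e^{-\eta K/4}$. It remains to take $\eta$ with $C\eta<\varepsilon$ and then $\tau\le\eta^2/3$. □

Let $\rho^j$ be the density $\rho$ built from $S_j$. In $J=\int\prod_j1_{R_j}$, replace the factors one at a time, taking for $f$ the product of the other factors. That product is independent of the walk being replaced. So, for small $r$ and large $n$,

$$\mathbb P\Big\{\Big|\sigma^{-d}J-\int\prod_{j=1}^p(1-e^{-a\rho^j})\Big|>p\varepsilon a\Big\}\le pe^{-2b}.\tag{2.4}$$

## 3. Upper bounds.

Here we prove the first inequality in (1.2). The next theorem uses the exponential martingale of Donsker and Varadhan (1975). We build the test function from the occupation density accumulated so far, in the spirit of the "follow the leader" rule of sequential prediction. This avoids both folding onto a torus and the compactification of Mukherjee and Varadhan (2016).

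THEOREM 5. *For fixed $r,\eta>0$,*

$$\mathbb E\exp\{b\,\mathcal E(\sqrt{\eta+\rho})\}\le e^{o(b)}.$$

PROOF. Write

$$\mathcal Lv=\tfrac12\big(\operatorname{div}(\Gamma\nabla v)+\langle\nabla v,\Gamma\nabla v\rangle\big),$$

and set

$$X_k=S(k)/\sigma,\qquad l_k=\tfrac12\log(1+\rho_k/\eta),\qquad v_k=\phi_r*l_k.$$

The functions $\rho_k,l_k,v_k$ and their derivatives of any fixed order are bounded, uniformly in $n$, $k$ and the path.

Integration by parts shows that the derivative of $s\mapsto\mathcal E(\sqrt{\eta+\rho_k+s\phi_r(\cdot-X_k)})$ at $0$ is $-(\phi_r*\mathcal Ll_k)(X_k)$. The second derivative is uniformly bounded on $[0,1/n]$, since it is an integral over a ball of radius $r$. By Jensen's inequality, $\phi_r*\mathcal Ll_k\ge\mathcal Lv_k$. Summing over $k$ we obtain

$$\mathcal E(\sqrt{\eta+\rho})\le-\frac1n\sum_{k<n}\mathcal Lv_k(X_k)+O(1/n).\tag{3.1}$$

The second order Taylor expansion of $y\mapsto e^{v_k(x+y)-v_k(x)}$ has remainder $O(|y|^2\wedge|y|^3)$. As the step is centered and square integrable,

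$$\mathbb E\big[e^{v_k(X_{k+1})-v_k(X_k)}\mid X_0,\dots,X_k\big]=1+\frac bn\big(\mathcal Lv_k(X_k)+o(1)\big)$$

uniformly. Therefore

$$\mathbb E\exp\Big\{\sum_{k<n}\big(v_k(X_{k+1})-v_k(X_k)\big)-\frac bn\sum_{k<n}\mathcal Lv_k(X_k)\Big\}\le e^{o(b)}.$$

The first sum is $O(1)$, because it telescopes up to the errors $\|v_{k+1}-v_k\|_\infty=O(1/n)$. Now apply (3.1). □

When $a\to0$, the error in (2.4) exceeds $\Lambda(a)$. For this case we follow the moment method of Chen (2004, 2005).

LEMMA 3. *Suppose that $\nu<1$, and let $m=\lceil b/(p\nu)\rceil$. Then*

$$\mathbb EJ^m\le e^{-b+o(b)}(C_*a^p\sigma^d)^m.$$

PROOF. Put $\theta=(1-\nu)/(p\nu)$, $s=e^{-\theta/\sigma^2}$ and $U(x)=\sum_ks^k\mathbb P\{S(k)=x\}$. Slow variation of $H(\cdot)$ gives $U(0)\ge(1-o(1))H$. Let $A_k(U)$ be the $p$-norm of

$$(x_1,\dots,x_k)\mapsto\frac1{k!}\sum_\pi\prod_{i=1}^kU(x_{\pi(i)}-x_{\pi(i-1)}),$$

where $\pi$ runs over permutations and $x_{\pi(0)}=0$. The hitting time $T_x$ satisfies $\mathbb Es^{T_x}=U(x)/U(0)$. Ordering the visits to $x_1,\dots,x_m$, we get

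$$(\mathbb EJ^m)^{1/p}=\Big(\sum_{x_1,\dots,x_m}\mathbb P\{x_1,\dots,x_m\in R\}^p\Big)^{1/p}\le s^{-n}U(0)^{-m}m!\,A_m(U).\tag{3.2}$$

We have $A_{k+l}\le A_kA_l$. To see this, symmetrize first over the initial $k$ and the final $l$ variables separately, and apply Minkowski's inequality in the final $l$. Full symmetrization can only decrease the norm.

Let $p_t$ be the centered Gaussian density with covariance $t\Gamma$, and let $\mathcal U=\int_0^\infty e^{-\theta t}p_t\,dt$. We have

$$U=\frac1{1+s}\sum_k\Big(\frac{2s}{1+s}\Big)^kP'_k,\qquad\|P'_k\|_p\le C(k+1)^{-\nu}.$$

By the local limit theorem and dominated convergence, $\sigma^{d-2}U([\sigma\,\cdot])\to\mathcal U$ in $L^p$. Hence $A_k(U)\sim\sigma^{2(1-\nu)k}A_k(\mathcal U)$ for fixed $k$. Submultiplicativity now gives

$$\limsup_{n\to\infty}\sigma^{-2(1-\nu)}A_m(U)^{1/m}\le\inf_kA_k(\mathcal U)^{1/k}.\tag{3.3}$$

Let $\alpha$ be the intersection local time, up to time $1$, of $p$ independent Brownian motions with covariance $\Gamma$. Le Gall's moment formula [see Chen (2010), Section 2.2] and scaling show that

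$$\Phi_t=\sum_\pi\int_{0=t_0<t_1<\dots<t_k<t}\prod_{i=1}^kp_{t_i-t_{i-1}}(x_{\pi(i)}-x_{\pi(i-1)})\,dt_1\cdots dt_k$$

has $L^p$ norm $t^{(1-\nu)k}(\mathbb E\alpha^k)^{1/p}$. Since $k!A_k(\mathcal U)=\|\int_0^\infty\theta e^{-\theta t}\Phi_t\,dt\|_p$,

$$k!\,A_k(\mathcal U)\le(\mathbb E\alpha^k)^{1/p}\int_0^\infty\theta e^{-\theta t}t^{(1-\nu)k}\,dt.$$

After a linear change of variables, Theorem 2.1 of Chen (2004) states that $\log\mathbb P\{\alpha\ge C_*t^{p\nu}\}\sim-t$ as $t\to\infty$. Thus $\mathbb E\alpha^k\le e^{o(k)}C_*^k(p\nu k/e)^{p\nu k}$. By Stirling's formula, the right side of (3.3) is at most $p\nu C_*^{1/p}$. Inserting this in (3.2), where $s^{-n}=e^{(1-\nu)m+O(1)}$, gives

$$(\mathbb EJ^m)^{1/p}\le e^{-\nu m+o(m)}\big(C_*^{1/p}\,b\,\sigma^{2(1-\nu)}/H\big)^m.$$

This is the assertion, because $(b\sigma^{2(1-\nu)}/H)^p=a^p\sigma^d$. □

We can now prove the upper bound. Passing to subsequences, we may assume that $a$ converges in $[0,\infty]$.

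If $a\to0$, then $\nu<1$ by the hypothesis of Theorem 1. The bound follows from Lemmas 1 and 3 and the Markov inequality.

In the other cases let $\bar\rho=p^{-1}\sum_j\rho^j$. Concavity of $1-e^{-u}$ gives

$$\prod_j(1-e^{-a\rho^j})\le F(a\bar\rho)\le\mu_pa\bar\rho.\tag{3.4}$$

If $a\to\infty$, then $\Lambda(a)\sim\mu_pa$, and (2.4) and (3.4) complete the proof.

Suppose that $a$ has a positive finite limit. Fix $\varepsilon,\eta>0$, and take $r$ as in (2.4). The map $\rho\mapsto\mathcal E(\sqrt{\eta+\rho})$ is convex. By Theorem 5 and independence, $g=\sqrt{\eta+\bar\rho}-\sqrt\eta$ satisfies $p\,\mathcal E(g)\le1+\varepsilon$ outside an event of probability $e^{-(1+\varepsilon)b+o(b)}$.

Since $\bar\rho=g^2+2\sqrt\eta\,g$, we have $\|g\|_2\le1$. Using $F'(u)\le p\sqrt u$, we also have

$$F(a\bar\rho)\le F(ag^2)+2pa^{3/2}\sqrt\eta\,\bar\rho.$$

The function $g/\sqrt{1+\varepsilon}$ is admissible for $\Lambda(a)$. So by (2.4) and (3.4),

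$$\sigma^{-d}J\le(1+\varepsilon)^p\Lambda(a)+2pa^{3/2}\sqrt\eta+p\varepsilon a$$

outside an event of probability at most $e^{-b}$, for large $n$. As $\varepsilon$ and $\eta$ are arbitrary, the upper bound is proved.

## 4. Lower bounds.

Let $\mathcal D$ consist of the functions $g=e^v$ with $\|g\|_2=1$, where $v$ is smooth and $v+\sqrt{1+|x|^2}$ is constant outside a compact set. This class is dense in $W^{1,2}$ among nonnegative functions of unit $L^2$ norm. Missing mass can be added to $g^2$ at arbitrarily small cost in energy, by spreading it widely. Consequently

$$\Lambda(a)=\sup\Big\{\int F(ag^2);\ g\in\mathcal D,\ p\,\mathcal E(g)<1\Big\}.\tag{4.1}$$

LEMMA 4. *Fix $g\in\mathcal D$, $z\in\mathbb R^d$, $\varepsilon>0$, and $r$ with $\|\phi_r*g^2-g^2\|_1<\varepsilon$. Let $N=N_n=o(b)$ be positive integers, and put $\rho^*=N^{-1}\sum_{0\le k<N}g^2(\cdot-kz)$. Then for large $n$,*

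$$\mathbb P\{\|\rho-\rho^*\|_1\le2\varepsilon\}\ge e^{-b(\mathcal E(g)+\varepsilon)}.$$

PROOF. Let $W$ be Brownian motion with covariance $\Gamma$, and $L_T$ its normalized occupation measure on $[0,T]$. Let $B$ be the open unit ball. The set $O$ of probability measures $L$ with $\|\phi_r*L-g^2\|_1<\varepsilon$ is convex and weakly open, and it contains $g^2dx$. For large $T$,

$$\inf_{x\in\bar B}\mathbb P_x\{L_T\in O,\ W_T\in B\}\ge e^{-T(\mathcal E(g)+\varepsilon/3)}.\tag{4.2}$$

This is the usual Donsker–Varadhan lower bound. Indeed, the diffusion with drift $\Gamma\nabla v$ is ergodic with invariant density $g^2$, uniformly for starting points in $\bar B$. The density of Brownian motion with respect to it is $\exp\{v(W_0)-v(W_T)+\int_0^T\mathcal Lv(W_s)ds\}$, and $\int g^2\mathcal Lv=-\mathcal E(g)$.

Fix such a $T$, and cut the walk $S/\sigma$ into blocks of $[T\sigma^2]$ steps. By the invariance principle and compactness of $\bar B$, a block satisfies (4.2) with $\varepsilon/2$ in place of $\varepsilon/3$. A block can also move from any point of $\bar B$ into $B+z$ with probability at least some $c>0$.

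There are $(1+o(1))b/T$ blocks. Divide them into $N$ consecutive groups of equal size, leaving out at most $N$ at the end. In group $k=0,\dots,N-1$, require every block but the last to realize the event in (4.2) translated by $kz$. Require the last block to end in $B+(k+1)z$. This has probability at least $c^Ne^{-b(\mathcal E(g)+\varepsilon/2+o(1))}$. On this event, convexity gives $\|\rho-\rho^*\|_1\le\varepsilon+o(1)$. □

We now prove the second inequality in (1.2), again assuming that $a$ converges in $[0,\infty]$.

Suppose first that the limit is positive. If it is finite, call it $a_0$ and take $N=1$. If it is infinite, fix a large $a_0$ and take $N=\lceil a/a_0\rceil$. This is $o(b)$, since $a/b=\sigma^{2-d}/H\to0$. In both cases $a/N\to a_0$.

Choose $g\in\mathcal D$ and $\varepsilon$ with $p(\mathcal E(g)+\varepsilon)<1$, and then a small $r$. Apply Lemma 4 to each walk and use (2.4). For large $n$, with probability at least $e^{-b}$,

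$$\sigma^{-d}J\ge\int F(a\rho^*)-3p\varepsilon a\ge N\int_{|x|<|z|/2}F\Big(\frac aNg^2\Big)-3p\varepsilon a.$$

By (4.1), we can choose $g$, $z$ and $\varepsilon$ so that the right side divided by $a$ has a limit as close as we wish to $\Lambda(a_0)/a_0$. This number equals $\lim\Lambda(a)/a$ in the first case. In the second case it tends to $\mu_p=\lim\Lambda(a)/a$ as $a_0\to\infty$. The lower bound follows.

Suppose now that $a\to0$, and fix $\delta>0$. By (4.1) and Lemma 1, there is $g\in\mathcal D$ with $p\,\mathcal E(g)<1$ and $\int g^{2p}>(1-\delta)C_*$. Put $f_0=(g/\|g\|_\infty)^{2(p-1)}$ and $f=f_0(\cdot/\sigma)$. Take $\varepsilon$ with $p(\mathcal E(g)+\varepsilon)<1$, and a small $r$. Since $\rho$ is bounded, $1-e^{-a\rho}=(1+o(1))a\rho$ uniformly. By Lemma 4 with $N=1$ and Theorem 4, the event

$$\mathcal A=\Big\{\int f1_R\ge a\sigma^d\Big(\int f_0g^2-4\varepsilon\Big)\Big\}$$

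has probability at least $\frac12e^{-b(\mathcal E(g)+\varepsilon)}$.

Let $\widetilde{\mathbb P}$ be the law obtained by conditioning each of the $p$ walks on $\mathcal A$. By Hölder's inequality, for small $\varepsilon$,

$$\widetilde{\mathbb E}J=\sum_x\mathbb P\{x\in R\mid\mathcal A\}^p\ge a^p\sigma^d\,\frac{(\int f_0g^2-4\varepsilon)^p}{\|f_0\|_{p/(p-1)}^p}\ge(1-\delta)C_*a^p\sigma^d.$$

Lemma 3 gives

$$\widetilde{\mathbb E}J^2\le\big(\mathbb P(\mathcal A)^{-p}\,\mathbb EJ^m\big)^{2/m}\le C(a^p\sigma^d)^2.$$

By the Paley–Zygmund inequality, for large $n$,

$$\mathbb P\{J\ge(1-2\delta)C_*a^p\sigma^d\}\ge c\,\mathbb P(\mathcal A)^p\ge e^{-b}.$$

This completes the proof of Theorem 1.

## 5. Planar walks above the threshold.

In this section $d=2$, $t$ is large, $H=H(t)$ and $w=t/H$. We prove that for $n\ge t(\log t)^6$,

$$\mathbb P\{J_n\ge\mu_pn/H+Cn/H^2\}\le e^{-n/(tH^2)},\tag{5.1}$$

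$$\mathbb P\{J_n\ge\mu_pn/H-Cn/H^2\}\ge e^{-CH^6n/t}.\tag{5.2}$$

Theorem 2 follows from (1.1) on replacing $t$ by $Lt$ in (5.1) and by $[t/L]$ in (5.2), for a large fixed integer $L$.

For (5.1) we condition on a skeleton of the walk, as in van den Berg, Bolthausen and den Hollander (2001). The following lemma replaces their estimates on bridges.

LEMMA 5. *Let $q(x)=\mathbb P\{x\in S[0,t)\mid S(t)\}$. Then $\mathbb E\|q\|_2^2\le Ct/H^2$.*

PROOF. Put $s=[\sqrt t]$ and $\Delta_l=[ls,(l+1)s)\cap[0,t)$. Define $q_l$ like $q$, with $\Delta_l$ in place of $[0,t)$. Then $q\le\sum_lq_l$ and $\|q_l\|_2^2\le s$. All but at most four of the nonempty intervals satisfy $k_l:=\min(ls,t-(l+1)s)\ge s$. Consider such an $l$.

Let $\zeta_1,\dots,\zeta_t$ be the steps. Let $\mathcal G$ be generated by the unordered pairs $\{\zeta_i,\zeta_{t+1-i}\}$, $i\le k_l$, and by all the other steps. Both $S(t)$ and the set $S(\Delta_l)-S(ls)$ are $\mathcal G$-measurable, and the latter is independent of the pairs. Given $\mathcal G$, the orders within the pairs are independent and uniform. By Fourier inversion,

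$$\max_x\mathbb P\{S(ls)=x\mid\mathcal G\}\le\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\prod_{i\le k_l}\Big|\cos\frac{\langle\theta,\zeta_i-\zeta_{t+1-i}\rangle}2\Big|\,d\theta.$$

Let $\varphi$ be the characteristic function of a step. By the Cauchy–Schwarz inequality, the mean of the right side is at most

$$\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\Big(\frac{1+|\varphi(\theta)|^2}2\Big)^{[k_l/2]}d\theta\le\frac C{k_l},$$

the left side being a return probability of a genuinely planar walk. Conditional Jensen's inequality, $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$ and Lemma 2 now give

$$\mathbb E\|q_l\|_2^2\le Ck_l^{-1}\,\mathbb E(\#S(\Delta_l))^2\le Cs^2/(H^2k_l).$$

Hence $(\mathbb E\|q\|_2^2)^{1/2}\le4\sqrt s+C(s/H)\sum_lk_l^{-1/2}\le C\sqrt t/H$. □

PROOF OF (5.1). Let $K=\lceil(n+1)/t\rceil$ and $J'=\#\bigcap_jS_j[0,Kt)\ge J_n$. Given the skeleton $\mathcal S=(S_j(it))_{j\le p,\,i\le K}$, the $pK$ pieces of length $t$ are independent. Let $q_{ji}(x)$ be the conditional probability that the $i$th piece of $S_j$ visits $x$. By the inequality $|e^{-y}-1+y|\le y^2$ for $y\ge0$, and by the argument for (3.4),

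$$\mathbb E[J'\mid\mathcal S]=\sum_x\prod_j\Big(1-\prod_i(1-q_{ji}(x))\Big)\le\sum_{j,i}\Big(\frac{\mu_p}p\|q_{ji}\|_1+\|q_{ji}\|_2^2\Big).$$

The summands divided by $w$ are independent copies of a function $B$ of $S(t)$. With $Z$ as in Lemma 2, Lemmas 2 and 5 give

$$0\le B\le2\,\mathbb E[Z\mid S(t)],\qquad\mathbb EB\le\mu_p/p+C/H.$$

Given $\mathcal S$, reveal the pieces one at a time. Deleting a piece lowers $J'/w$ by an amount between $0$ and the value of $Z$ for that piece. So each increment of the Doob martingale of $J'/w$ is the conditional centering of a variable in $[0,Z]$. Its conditional exponential moment of order $\theta>0$ is therefore at most $1+\theta^2\mathbb E[Z^2e^{\theta Z}\mid S(t)]$, evaluated for that piece. For small $\theta$, Lemma 2 yields

$$\mathbb Ee^{\theta J'/w}\le\Big(\mathbb E\big[e^{\theta B}\big(1+\theta^2\mathbb E[Z^2e^{\theta Z}\mid S(t)]\big)\big]\Big)^{pK}\le\exp\{K(\theta\mu_p+C\theta/H+C\theta^2)\}.$$

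Take $\theta=1/H$ and use $Kw\le(n/H)(1+C/H)$. □

PROOF OF (5.2). Call a *piece* a walk of length $t$ conditioned on $\max_{k\le t}|S(k)|\le\sqrt tH$. This condition has probability $1-O(H^{-2})$. By Lemma 2, the mean size $w'$ of the range of a piece is at least $w(1-C/H)$. With $u_*$ as in the proof of Lemma 1, put

$$\ell=\lceil\sqrt tH^2\rceil,\qquad N=\lceil u_*\ell^2/w\rceil\asymp H^5,\qquad s=[t/H],\qquad D=\Big[\frac n{N(t+s)}\Big].$$

Then $DN=(n/t)(1+O(1/H))$.

Lay out a row of $D$ adjacent squares of side $\ell$, the first containing $0$. For each $j\le p$ and each square, start $N$ independent pieces from independent uniform sites of that square. Consider a site of a square farther than $\sqrt tH$ from its complement. It is covered by the $j$th family with probability at least

$$1-(1-w'/\ell^2)^N\ge1-e^{-u_*}-C/H.$$

Hence the number $J''$ of sites covered by all $p$ families satisfies

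$$\mathbb EJ''\ge D\ell^2F(u_*)(1-C/H)\ge\mu_pn/H-Cn/H^2.$$

Fix starting sites for which this bound holds conditionally. As $J''\le n$, it is at least its conditional mean minus $1$ with probability at least $1/n$.

It remains to join the pieces of each family, square by square, starting from $0$. Each required displacement $y$ has $|y|\le C\sqrt tH^2$. Split it into $m=\lceil H^5\rceil$ nearly equal lattice vectors. Each has length $O(\sqrt{s/m})$, so it has $P'_{[s/m]}$-probability at least $c/t$ by the local limit theorem. Thus there is $k(y)\le s$ with

$$\mathbb P\{S(k(y))=y\}\ge(c/t)^m\ge e^{-CH^6}.$$

Let each walk alternate these connections with its pieces. This takes at most $DN(t+s)\le n$ steps. By the Markov property, the probability in (5.2) is at least

$$n^{-1}\big(\tfrac12e^{-CH^6}\big)^{pDN}\ge e^{-C'H^6n/t}.\qquad\square$$

## 6. Deviations at linear speed.

We prove Theorem 3. The obstacle to subadditivity is that the walks may end far from each other. We first treat

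$$Q_n(x)=\mathbb P\{J_n\ge x,\ S_1(n)=\cdots=S_p(n)\},$$

and then show that the constraint on the endpoints costs nothing on the exponential scale. The first step adapts the shifting argument of Hamana and Kesten (2001).

LEMMA 6. *If $n_1,\dots,n_k\le N$ and $N\ge1$, there is $n\le\sum_in_i+CkN^{2/3}$ such that*

$$Q_n\Big(\sum_ix_i-CkN^{2/3}\Big)\ge e^{-CkN^{2/3}}\prod_iQ_{n_i}(x_i).$$

PROOF. Let $k=2$ and $L=\lceil N^{2/3}\rceil$. The support of the step contains three affinely independent points. Paths of $L$ steps using these points have at least $L^2/2$ distinct displacements $z$, and each such path has probability at least $e^{-CL}$.

Take two configurations counted by $Q_{n_1}(x_1)$ and $Q_{n_2}(x_2)$. Let $A$ and $A'$ be their intersection sets, and $y$ the common endpoint of the first. Since

$$\sum_z\#\{A\cap(y+z+A')\}\le(N+1)^2,$$

one of these displacements gives an overlap of at most $8L$. Insert the corresponding path between the two configurations in all $p$ walks. This proves

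$$Q_{n_1+n_2+L}(x_1+x_2-8L)\ge e^{-CL}Q_{n_1}(x_1)Q_{n_2}(x_2).$$

For general $k$, join the configurations in pairs, in successive rounds. After $l$ rounds all lengths are at most $C2^lN$, and the next round has at most $k2^{-l}$ joins. The values of $L$ add up to at most $C\sum_lk2^{-l}(2^lN)^{2/3}\le CkN^{2/3}$. □

Let $\mathcal C$ be the set of $(\lambda,c)\in[0,1]\times[0,\infty)$ with the following property: for each $\varepsilon>0$ and all large $N$, some $n\le N$ satisfies

$$Q_n((\lambda-\varepsilon)N)\ge e^{-(c+\varepsilon)N}.$$

Lemma 6, applied to many copies of one configuration, shows that "all large $N$" may be replaced by "infinitely many $N$". The case $k=2$ shows that $\mathcal C$ is convex. It is closed, and it contains $(0,0)$. It also contains some point $(1,c)$, as all the walks may repeat one nonzero step.

Hence $\psi(\lambda)=\min\{c;(\lambda,c)\in\mathcal C\}$ is finite, convex and nondecreasing on $[0,1]$, and continuous on $[0,1)$. Since $J_n$ increases with $n$,

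$$\liminf_{N\to\infty}N^{-1}\log\mathbb P\{J_N\ge\lambda N\}\ge-\psi(\lambda)\qquad(0<\lambda<1).$$

For the reverse bound let $\theta\ge0$. Summing over finite sets $A\subset\mathbb Z^d$,

$$\mathbb Ee^{\theta J_N}=\sum_A(e^\theta-1)^{\#A}\,\mathbb P\{A\subset S[0,N]\}^p.$$

At the moment when a nonempty $A$ is first covered, the walk is in $A$. Only sets with $\#A\le N+1$ contribute, so Hölder's inequality gives

$$\mathbb P\{A\subset S[0,N]\}^p\le(N+1)^{2(p-1)}\sum_{n\le N}\sum_y\mathbb P\{A\subset S[0,n],\ S(n)=y\}^p.$$

This also holds for the empty set. Summing over $A$ again,

$$\mathbb Ee^{\theta J_N}\le(N+1)^{2(p-1)}\sum_{n\le N}\mathbb E\big[e^{\theta J_n};\,S_1(n)=\cdots=S_p(n)\big]\le(N+2)^{2p}\max_{n\le N,\ 0\le x\le N+1}e^{\theta x}Q_n(x).$$

Along the maximizing pairs $(n,x)$, every limit point of $(x/N,-N^{-1}\log Q_n(x))$ belongs to $\mathcal C$. Therefore

$$\limsup_{N\to\infty}N^{-1}\log\mathbb Ee^{\theta J_N}\le\sup_{0\le\lambda'\le1}\{\theta\lambda'-\psi(\lambda')\}.$$

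Taking for $\theta$ a subgradient of $\psi$ at $\lambda\in(0,1)$, the Chebyshev inequality gives the matching upper bound.

By Corollary 1(ii) and continuity, $\psi(\lambda)=0$ for $\lambda\le\mu_p\gamma$. Suppose that $\psi(\lambda)=0$ for some $\lambda>\mu_p\gamma$. Then

$$b_n=n^{1-1/d}-\log\mathbb P\{J_n\ge\lambda n\}$$

satisfies the hypotheses of Theorem 1, and $x(n,b_n)\le(\mu_p\gamma+o(1))n$. So $\mathbb P\{J_n\ge\lambda n\}\le e^{-b_n}$ for large $n$, which contradicts the definition of $b_n$.

Finally, for $d=2$, letting $n\to\infty$ in (1.3) gives

$$\log\psi(\mu_p/H(t))=-\log t+O(\log\log t).$$

By (1.1) and monotonicity, $\log\psi(\lambda)\sim-\lambda_c/\lambda$ as $\lambda\to0^+$. □
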